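\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[title]{appendix}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Ambiguous Information Design\\ and Equilibrium Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An outcome that arises in some equilibrium of some information structure often cannot be made the unique equilibrium outcome. We show that arbitrarily small ambiguity closes this gap when players share a set of priors and have dynamically consistent maxmin preferences. Take any finite game that satisfies a richness condition of the kind used in global games and in which no two players have equivalent payoffs. Every Bayes correlated equilibrium is then approximately the outcome of the unique equilibrium of an information structure whose priors are arbitrarily close to one another. More generally, we characterize all uniquely implementable sets of outcomes and reduce ambiguous information design with adversarial equilibrium selection to a linear program. As a consequence, an equilibrium of an arbitrary finite game is robust to ambiguous information if and only if it is the unique correlated equilibrium. We also solve the design problem for monotone binary-action games under prior-by-prior updating, where ambiguity cannot draw players away from a safe action.
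\newline\noindent\textit{JEL classification numbers}: C72, D81, D82.
\end{abstract}

\newpage
\section{Introduction}

Suppose that a designer controls what the players of a game learn but not which equilibrium they play. If she could choose the equilibrium, she could obtain every Bayes correlated equilibrium \citep{BM16}. If she needs the equilibrium to be unique, she can obtain far less. In coordination games, uniqueness comes from contagion through higher-order beliefs, and a common prior lets contagion spread far only in favor of actions that are risk dominant in a suitable sense. This restriction underlies the theories of global games \citep{CvD93}, robust equilibria \citep{KM97}, and adversarial information design \citep{MOT24}.

The restriction can be severe. Let two creditors decide whether to roll over a loan. Withdrawing pays $2/3$. Rolling over pays $1$ if the project survives and $0$ otherwise. The project survives if at least $\theta$ creditors roll over, where $\theta$ equals $1$, $2$, and $3$ with probabilities $0.01$, $0.98$, and $0.01$. If $\theta$ is disclosed, there is an equilibrium in which the project survives with probability $0.99$. Yet every information structure with a single prior has an equilibrium in which it survives with probability at most $0.03$.

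Now let the creditors be slightly unsure how their signals are generated. They share a set of priors over signals and states, all with the correct distribution of $\theta$, and each chooses a strategy that maximizes her minimum expected payoff \citep{GS89}. For every $\varepsilon>0$, we construct a set of priors of diameter at most $\varepsilon$ under which the equilibrium is unique and the project survives with probability at least $0.99-\varepsilon$, whichever prior is true. Each of these priors, taken alone, is subject to the bound $0.03$.

This paper shows that the example is an instance of a general result, which requires neither binary actions nor strategic complementarities. Call a set of outcomes \emph{obedient} if each player is willing to follow recommendations under one of her worst outcomes in the set. Under a richness condition and a condition that rules out identical interests, a set of outcomes can be approximated by unique equilibria if and only if it is obedient (Proposition~\ref{main}). The same condition characterizes the outcomes of all equilibria, so insisting on uniqueness costs the designer nothing. In particular, every Bayes correlated equilibrium is uniquely implementable with vanishing ambiguity, and the designer's problem is a linear program.

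The result has a sharp implication for equilibrium selection. \citet{KM97} show that a unique correlated equilibrium is robust to incomplete information, and that so is a strictly risk-dominant equilibrium of a $2\times2$ game. Once perturbations may include vanishing ambiguity, the first condition becomes necessary as well as sufficient, in every finite game (Proposition~\ref{robust}). No selection among several equilibria remains robust.

The idea is that a pessimistic player's worst case depends on how the game is played. A small amount of probability can correct behavior in only a small part of the type space. With a single prior, the designer must decide in advance where to put it. With a set of priors, she can arrange for the player's worst case to put it at the first place where coordination fails, and then there is no such place.

Section~\ref{example} explains the construction in the example. Section~\ref{results} contains the model and the characterization, and Section~\ref{applications} applies it to robustness and to debt crises. Section~\ref{discussion} treats prior-by-prior updating, other preferences, and the role of the assumptions. Section~\ref{conclusion} concludes.

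\subsection{Related literature}

Our starting point is \citet{Ui24}, who studies global games with an exogenous set of priors and proposes ambiguous information design in binary-action supermodular games as an open problem. His players update prior by prior. Our main result uses the ex-ante, dynamically consistent formulation \citep{HK07,HKM20}. Section~\ref{pbp} solves the problem under his updating rule and action monotonicity condition, for finitely many players and states.

With one receiver, \citet{BLL19} show that a sender can gain from ambiguity under prior-by-prior updating. \citet{Cheng20} shows that a maxmin sender gains nothing in the ex-ante formulation, and \citet{CKMR24} study other preferences. Our obedience condition is the direct many-player version of the saddle-point condition used by \citet{Cheng20}. What is new is that it suffices for uniqueness. Ambiguity also helps in mechanism design \citep{BR14,GY21}, but there the designer controls allocations, whereas our designer controls only information.

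With a single prior, information design under adversarial selection is studied by \citet{MPT20} and \citet{LSZ23}, among others. The closest result is that of \citet{MOT24}. For binary-action supermodular games, they characterize implementable outcomes by obedience together with an additional condition, sequential obedience. We show that the additional condition disappears under vanishing ambiguity, and we cover general finite games.

Robust equilibria under a single prior are related to potentials by \citet{MU05} and \citet{OT20}. \citet{HU26} show that a unique potential maximizer can nevertheless fail to be robust. Two earlier results undermine selection by enlarging the class of perturbations. \citet{WY07} measure proximity in the product topology on belief hierarchies. \citet{OT10} allow non-common priors and show that, generically, only a unique rationalizable profile is robust. Our perturbations are small ex ante, and the priors are shared and almost identical. This is why the boundary is drawn by correlated equilibrium rather than rationalizability.

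The proof borrows two ideas. Cutting an outcome into many small pieces and singling out the first piece with a deviation is due to \citet{AM92}, whose designer imposes fines. Using nonequivalent payoffs to give each player a worst case of her own is due to \citet{ADS94}. The proof also uses rare types whose actions reflect the strategies of other types. The predicting types of \citet{HU26} play a related role.

\section{A two-creditor example}\label{example}

We return to the game in the introduction. The following claims are special cases of Proposition~\ref{debt}.

\begin{claim}
Every information structure with a single prior has an equilibrium in which the project survives with probability at most $0.03$.
\end{claim}

\begin{claim}\label{claim2}
For every $\varepsilon>0$, some set of priors of diameter at most $\varepsilon$ induces a unique equilibrium in which the project survives with probability at least $0.99-\varepsilon$ under every prior.
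\end{claim}

Here is an informal account of Claim~\ref{claim2}. Most of the time, the designer draws a label $k\in\{1,\dots,K\}$ uniformly, announces it, and recommends rolling over unless $\theta=3$. This creates $K$ small copies of the game, which we call \emph{blocks}. Obedience is a strict equilibrium of each block. Hence a creditor who is told to roll over withdraws only if the other does so with probability at least $1/3$. The designer also creates rare \emph{anchor} types, who are so confident that $\theta=1$, or that $\theta=3$, that they always obey.

Next she introduces $K$ scenarios for creditor~1. In scenario $k$, there is an additional probability $B/K$ that creditor~1 receives a block-$k$ recommendation while creditor~2 is an anchor. If $B$ is large, a creditor who believes in scenario $k$ obeys in block $k$, whatever the other does there. If $K$ is much larger than $B$, all scenarios are almost the same distribution.

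Scenario $k$ lowers creditor~1's payoff exactly when she disobeys in block $k$, so her pessimism is drawn to such blocks. This is not enough. If she disobeys in many blocks, her worst case can be a mixture of many scenarios, with little effect on any one block.

The designer therefore gives creditor~2 a rare \emph{flag} type for each $k$. Further small ambiguity ensures that this type withdraws if creditor~2 obeys in all blocks before $k$, and rolls over if he disobeys substantially in one of them. In scenario $k$, creditor~1 sometimes meets flag $k$, and she benefits if it rolls over. Now let $k$ be the first block with disobedience. Scenarios before $k$ are harmless to creditor~1, and the flags make scenarios after $k$ favorable. Her worst case is thus exactly scenario $k$, so she obeys in block $k$. A symmetric device works for creditor~2, which gives a contradiction.

The two devices must not interfere. The probability that creditor~1's worst case assigns to a flag must not distort the belief of that flag, which comes from creditor~2's worst case. Since their interests differ, the designer can attach to each creditor's device a small event that is worse for that creditor than the event attached to the other device. Each worst case then involves only one device.

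\section{Main results}\label{results}

We now describe the general model and state the characterization. The proofs are in the appendix.

There are $n\ge2$ players. Player $i$ has a finite action set $A_i$ with $|A_i|\ge2$ and a payoff function $u_i:A\times\Theta\to\mathbb R$, where $A=\prod_iA_i$. The set of states $\Theta$ is finite, and the state has a full-support distribution $\mu$. Functions and signed measures on finite sets are treated as vectors. We write $u_i\cdot\nu$ for the inner product and $\|\cdot\|$ for the $\ell^1$ norm. Diameters and Hausdorff distances refer to this norm.

An \emph{information structure} $(T,\cP)$ consists of a finite set of type profiles $T=\prod_iT_i$ and a nonempty compact convex set of priors $\cP\subset\Delta(T\times\Theta)$, each with marginal $\mu$ on $\Theta$. Thus only the way in which signals are generated is ambiguous. A strategy is a mapping $\sigma_i:T_i\to\Delta(A_i)$. Define
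\[
U_i(\sigma,P)=\sum_{t,\theta}P(t,\theta)\,u_i(\sigma(t),\theta),\qquad
W_i(\sigma)=\min_{P\in\cP}U_i(\sigma,P),
\]
where $u_i$ is extended multilinearly. An \emph{equilibrium} is a Nash equilibrium of the game with payoffs $W_i$. One exists because $W_i$ is continuous in $\sigma$ and concave in $\sigma_i$. Uniqueness always refers to all equilibria, pure or mixed.

\begin{lemma}\label{saddle}
A profile $\sigma$ is an equilibrium if and only if, for each $i$, there is $P_i\in\cP$ such that $P_i$ minimizes $U_i(\sigma,\cdot)$ on $\cP$ and $\sigma_i$ maximizes $U_i((\cdot,\sigma_{-i}),P_i)$.
\end{lemma}

We call $P_i$ a \emph{supporting prior}. A player who updates it by Bayes' rule has no wish to revise her plan after learning her type.

An \emph{outcome} is a distribution $\nu\in\Delta(A\times\Theta)$ with marginal $\mu$. A profile $\sigma$ induces an outcome under each prior. Let $\cO(\sigma,\cP)$ be the compact convex set of these outcomes. A nonnegative measure $\nu$ on $A\times\Theta$ is \emph{$i$-obedient} if
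\begin{equation}\label{obed}
\sum_{a_{-i},\theta}\nu(a_i,a_{-i},\theta)\bigl[u_i(a_i,a_{-i},\theta)-u_i(a_i',a_{-i},\theta)\bigr]\ge0
\end{equation}
for all distinct $a_i,a_i'\in A_i$. A \emph{Bayes correlated equilibrium} is an outcome that is $i$-obedient for every $i$.

Let $\cN$ be a nonempty compact convex set of outcomes. It is \emph{obedient} if, for each $i$, some minimizer of $u_i\cdot\nu$ on $\cN$ is $i$-obedient. It is \emph{uniquely implementable} if, for every $\varepsilon>0$, some information structure has a unique equilibrium $\sigma$ and $\cO(\sigma,\cP)$ is within Hausdorff distance $\varepsilon$ of $\cN$.

We impose three conditions on payoffs.

\begin{description}
\item[A1 (Dominance State)] There is a state $\theta^0$ at which every player $i$ has a strictly dominant action $a_i^0$.

\item[A2 (Reachability)] Actions can be given ranks so that $r(a_i^0)=0$ for each $i$, and every other action $a_i$ has a positive integer rank $r(a_i)$ and is the unique best response to some belief $\beta(a_i)\in\Delta(A_{-i}\times\Theta)$ under which all opponents choose actions of lower rank.

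\item[A3 (Nonequivalent Payoffs)] There are no $i\ne j$, $b>0$, and $h:\Theta\to\mathbb R$ such that $u_i(a,\theta)=b\,u_j(a,\theta)+h(\theta)$ for all $(a,\theta)$.
\end{description}

In a binary-action game, A1 and A2 hold if each action is dominant for all players at some state, as in global games. In general, A2 holds if every action is the unique best response to $a^0_{-i}$ at some state. These states may be arbitrarily unlikely. A3 is the condition of \citet{ADS94}. It is generic, and it allows symmetric games and games with a safe (constant-payoff) action.

Our main result is the following.

\begin{proposition}\label{main}
Assume A1--A3. For a nonempty compact convex set of outcomes $\cN$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\cN=\cO(\sigma,\cP)$ for some equilibrium $\sigma$ of some information structure.
\item $\cN$ is obedient.
\item $\cN$ is uniquely implementable.
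\end{enumerate}
Moreover, for each $\varepsilon>0$, the information structure in (iii) can be chosen so that $\cP$ is the convex hull of finitely many full-support priors, the equilibrium is pure and strict, and
\[
\diam\cP\le\diam\cN+\varepsilon.
\]
\end{proposition}

The bound is the best possible up to $\varepsilon$, because $\diam\cO(\sigma,\cP)\le\diam\cP$ for every $\sigma$. Taking $\cN$ to be a singleton gives the central special case.

\begin{corollary}\label{bce}
Assume A1--A3. An outcome $\nu$ is a Bayes correlated equilibrium if and only if, for every $\varepsilon>0$, some information structure with $\diam\cP\le\varepsilon$ has a unique equilibrium whose outcome is within $\varepsilon$ of $\nu$ under every prior.
\end{corollary}

This gain does not depend on the designer's attitude toward ambiguity, since the outcome is almost the same under all priors.

Now let the designer have a payoff function $v:A\times\Theta\to\mathbb R$ and evaluate an information structure by its worst equilibrium and its worst prior. Her \emph{value} is the supremum of this evaluation over all information structures.

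\begin{corollary}\label{lp}
Assume A1--A3. The designer's value is that of the following linear program in a number $z$ and outcomes $\nu_1,\dots,\nu_n$:
\[
\max z\quad\text{subject to}\quad
\nu_i\text{ is $i$-obedient},\quad u_i\cdot\nu_i\le u_i\cdot\nu_j,\quad z\le v\cdot\nu_i\quad\text{for all }i,j.
\]
The value would be the same if she could choose the equilibrium.
\end{corollary}

Adding the constraint $\nu_1=\dots=\nu_n$ gives the standard program of a single-prior designer who chooses the equilibrium. Our designer does at least as well without that power.

\section{Applications}\label{applications}

We give one application to equilibrium selection and one to financial crises.

\subsection*{Robustness of equilibria}

Fix a complete information game $g=(g_i)_i$ on $A$, with payoffs scaled to lie in $[-1,1]$. We make no further assumption on $g$. An \emph{$\varepsilon$-perturbation} of $g$ is a game $(\Theta,\mu,u)$ with payoffs in $[-1,1]$, together with an information structure, such that
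\[
u(\cdot,\theta^*)=g\ \text{ and }\ \mu(\theta^*)\ge1-\varepsilon\ \text{ for some }\theta^*\in\Theta,\qquad \diam\cP\le\varepsilon .
\]
A distribution $\xi\in\Delta(A)$ is \emph{robust to ambiguous information} if, for every $\delta>0$, there is $\varepsilon>0$ such that every $\varepsilon$-perturbation has an equilibrium whose action distribution is within $\delta$ of $\xi$ under every prior. A correlated equilibrium is \emph{strict} if every action recommended with positive probability is the unique best response when recommended.

\begin{proposition}\label{robust}
The following hold for every finite game $g$.
\begin{enumerate}[(i)]
\item For every correlated equilibrium $\xi$ and every $\varepsilon>0$, some $\varepsilon$-perturbation has a unique equilibrium whose action distribution is within $\varepsilon$ of $\xi$ under every prior.
\item If $\xi$ is strict, this perturbation can be chosen so that, with probability at least $1-\varepsilon$ under each prior, all players have types that occur only at $\theta^*$ under every prior.
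\item A distribution is robust to ambiguous information if and only if it is the unique correlated equilibrium of $g$.
\end{enumerate}
\end{proposition}

\citet{KM97} require that, with high probability, players know that their payoffs are given by $g$. Our definition omits this requirement; see \citet{MOT23} for a related relaxation. Part (ii) shows that restoring it does not rescue selection among strict equilibria. For instance, the risk-dominated equilibrium of a $2\times2$ coordination game can be uniquely selected by a set of almost identical priors, each of which defines an elaboration in the sense of Kajii and Morris.

\subsection*{Debt rollover crises}

Consider a finite version of the model of \citet{MS04}. Each of $n$ creditors either withdraws and receives $\lambda\in(0,1)$, or rolls over and receives $1$ if the project survives and $0$ otherwise. The project survives if at least $\theta\in\{1,\dots,n+1\}$ creditors roll over. Failure is unavoidable only at $\theta=n+1$.

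\begin{proposition}\label{debt}
With a single prior, every information structure has an equilibrium whose conditional survival probabilities $q(\theta)$ satisfy
\begin{equation}\label{so}
\sum_{\theta\le n}\mu(\theta)\,q(\theta)\,\bigl[n(1-\lambda)+1-\theta\bigr]\ge0 .
\end{equation}
In contrast, for every $\varepsilon>0$, some information structure with $\diam\cP\le\varepsilon$ has a unique equilibrium in which the project fails with probability at most $\mu(n+1)+\varepsilon$ under every prior.
\end{proposition}

Inequality \eqref{so} is the sequential obedience condition of \citet{MOT24}, summed over creditors, and is included for comparison. If $E[\theta\mid\theta\le n]>n(1-\lambda)+1$, it bounds the probability of an avoidable crisis away from zero. Designed ambiguity makes that probability arbitrarily small. In \citet{Ui24}, by contrast, ambiguity makes a rollover crisis more likely. The next subsection shows that the updating rule is essential to this difference.

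\section{Discussion}\label{discussion}

\subsection{Prior-by-prior updating}\label{pbp}

Let $A_i=\{0,1\}$. Following \citet{Ui24}, suppose that $u_i(1,a_{-i},\theta)$ is nondecreasing and $u_i(0,a_{-i},\theta)$ is nonincreasing in $a_{-i}$. Suppose also that action~1 is strictly dominant for all players at some state $\theta^0$ and that $v$ is nondecreasing in $a$. We do not assume A2 or A3.

Consider information structures in which every type has positive probability under every prior. An \emph{interim equilibrium} is a pure profile in which the action of each type $t_i$ maximizes $\min_{P\in\cP}E_P[u_i(a_i,\sigma_{-i}(t_{-i}),\theta)\mid t_i]$ over $a_i\in\{0,1\}$. The \emph{interim value} is the designer's value defined with these equilibria. Let
\[
\underline u_i=\inf\bigl\{E_\beta[u_i(0,\cdot)]\ :\ \beta\in\Delta(A_{-i}\times\Theta),\ E_\beta[u_i(1,\cdot)]>E_\beta[u_i(0,\cdot)]\bigr\},
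\]
and define a game $\hat u$ with a safe action by $\hat u_i(1,\cdot)=u_i(1,\cdot)$ and $\hat u_i(0,\cdot)=\underline u_i$.

\begin{proposition}\label{interim}
The interim value of $u$ equals the value of $\hat u$ to a designer restricted to a single prior. In particular, if action~0 is safe, then $\hat u=u$ and ambiguity has no value.
\end{proposition}

The game $\hat u$ is a binary-action supermodular game with a dominance state, the class whose single-prior design problem is solved by \citet{MOT24}. In the two-creditor example, the survival probability that the designer can guarantee is at most $0.03$ under prior-by-prior updating, and arbitrarily close to $0.99$ under dynamic consistency. This reverses the comparison for a single receiver, where a maxmin sender can gain only from dynamic inconsistency \citep{Cheng20}.

\subsection{Heterogeneous sets of priors and smooth ambiguity preferences}

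Uniqueness does not depend on exact agreement about the set of priors, or on the kinks of maxmin preferences.

\begin{proposition}\label{stable}
The information structure in Proposition~\ref{main} (iii) can be chosen so that its equilibrium remains the unique equilibrium in each of the following cases.
\begin{enumerate}[(i)]
\item Each player uses her own compact convex set of priors with marginal $\mu$, sufficiently close to $\cP$ in Hausdorff distance.
\item Each player maximizes $-\sum_{l=1}^J\exp(-\kappa U_i(\sigma,P^l))$, where $P^1,\dots,P^J$ are the extreme points of $\cP$ and $\kappa$ is sufficiently large.
\end{enumerate}
\end{proposition}

The required closeness and the required degree of ambiguity aversion depend on $\varepsilon$.

\subsection{The role of the assumptions}

A2 cannot be dropped. Remove the state $\theta=1$ from the two-creditor example. Then A1 and A3 still hold, but withdrawal by all types is an equilibrium of every information structure.

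A3 cannot be dropped either. In the same example, give both creditors the payoff $\max\{m-\theta+1,0\}-2m/3$, where $m$ is the number who roll over. Payoff differences are unchanged, so A1 and A2 hold and all single-prior equilibria are as before. A maximizer of the common function $W_1=W_2$ is always an equilibrium, and it yields at least $0$ under every prior. The outcome in Section~\ref{example} yields $0.02/3-0.98/3<0$, so it is not uniquely implementable.

\subsection{The scope of uniqueness}

Proposition~\ref{main} concerns equilibria, and we do not claim that the equilibrium is the only rationalizable profile. Implementation is approximate, and the number of types grows as $\varepsilon$ falls. Finally, ambiguity is small in the ex-ante sense. The priors almost agree on the probability of every event, but they disagree substantially about some conditional probabilities.

\section{Conclusion}\label{conclusion}

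With a single prior, requiring a unique equilibrium sharply limits what information can achieve. With dynamically consistent maxmin players, arbitrarily small ambiguity removes this limit in every finite game satisfying A1--A3. For a designer, only obedience constraints remain. For an analyst who cannot rule out small ambiguity, no correlated equilibrium can be excluded.

Our information structures are tailored to the game. It remains open how much can be achieved with simple ones, such as additive noise of ambiguous precision.

\begin{appendices}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{\Alph{lemma}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proof of Proposition \ref{main} and its corollaries}

\begin{proof}[Proof of Lemma \ref{saddle}]
Given $\sigma_{-i}$, the function $U_i$ is affine in each of $\sigma_i$ and $P$, both of which range over compact convex sets. By the minimax theorem, $\sigma_i$ is a maxmin strategy if and only if it is part of a saddle point.
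\end{proof}

We normalize payoffs as follows. Subtract from $u_i(\cdot,\theta)$ its average over $A$, and rescale the resulting vector, which is nonzero by A1, to have Euclidean length one. Since the marginal on $\Theta$ is fixed, this affects neither the equilibria, nor obedience, nor the ranking of outcomes. Then $|u_i|\le1$ and
\begin{equation}\label{norm}
\sum_au_i(a,\theta)=0\ \text{ for all }\theta,\qquad u_i\cdot u_i=1,\qquad \chi\equiv1-\max_{i\ne j}u_i\cdot u_j>0,
\end{equation}
where the last inequality follows from A3. Let $\beta(a_i^0)$ be the point mass at $(a^0_{-i},\theta^0)$. Every action $a_i$ is now the unique best response to $\beta(a_i)$.

A \emph{response} $s_i$ maps recommended actions to $\Delta(A_i)$, and $o_i$ denotes the obedient response. For a measure $\nu$ on recommendations and states, write $u_i(s,\nu)=\sum_{a,\theta}\nu(a,\theta)u_i(s(a),\theta)$.

We use three lemmas. The first provides the anchors.

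\begin{lemma}\label{anchor}
There are a strictly positive measure $\alpha$ on $A\times\Theta$ and a number $\zeta>0$ such that
\begin{equation}\label{anc}
\sum_{a_{-i},\theta}\alpha(a_i,a_{-i},\theta)\bigl[u_i(a_i,s_{-i}(a_{-i}),\theta)-u_i(a_i',s_{-i}(a_{-i}),\theta)\bigr]\ge\zeta
\end{equation}
for all $i$, all $a_i\ne a_i'$, and all $s_{-i}$ that obey every recommendation of rank below $r(a_i)$.
\end{lemma}

\begin{proof}
Let $\bar r$ be the largest rank. Write $1_x$ for the point mass at $x$ and $\mathbf 1$ for the counting measure on $A\times\Theta$. For $p\in(0,1)$, put
\[
\alpha=1_{(a^0,\theta^0)}+\sum_i\sum_{a_i\ne a_i^0}p^{r(a_i)}\,1_{a_i}\otimes\beta(a_i)+p^{\bar r+1}\mathbf 1 .
\]
If $a_i=a_i^0$, the first term contributes at least a positive constant to \eqref{anc} by A1, and the other terms contribute $O(p)$. If $a_i$ has rank $r\ge1$, its own term contributes at least a positive constant times $p^r$ by A2. Any other term that recommends $a_i$ to player $i$ is either the last term or belongs to an action of higher rank, so it contributes $O(p^{r+1})$. These bounds are uniform in $s_{-i}$. Take $p$ small.
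\end{proof}

Call such an $\alpha$ an \emph{anchor measure}. It does not depend on $\mu$, and its positive multiples are also anchor measures. The next lemma contains the main construction.

\begin{lemma}\label{core}
Let $\alpha$ be an anchor measure and let $X=\prod_iX_i\subset A$ be nonempty. Let $\cM$ be a polytope of nonnegative measures on $X\times\Theta$ such that $\alpha+\nu$ is an outcome for every $\nu\in\cM$. Suppose that, for each $i$, the function $u_i\cdot\nu$ has a unique minimizer $\nu_i$ on $\cM$, and that $\nu_i$ satisfies \eqref{obed} strictly for all $a_i\in X_i$ and $a_i'\in A_i\setminus\{a_i\}$.

Then, for every $\varepsilon>0$, there is an information structure with a polytope $\cP$ of priors and a unique equilibrium $\sigma^*$ such that:
\begin{enumerate}[(a)]
\item $\cO(\sigma^*,\cP)$ is within Hausdorff distance $\varepsilon$ of $\alpha+\cM$, and $\diam\cP\le\diam\cM+2\varepsilon$;
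\item $\sigma^*$ is pure, and $\sigma_i^*$ is the unique best response to $\sigma^*_{-i}$ under every prior that minimizes $U_i(\sigma^*,\cdot)$ on $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose constants, define the information structure, and then determine its equilibria in five steps.

\medskip\noindent\emph{Constants.}
For responses $s_i:X_i\to\Delta(A_i)$, define
\[
L_i(s_i)=u_i(o,\nu_i)-u_i((s_i,o_{-i}),\nu_i),\qquad w_i(s)=\min_{\nu\in\cM}u_i(s,\nu).
\]
Let $e(s_i)=\sum_{a_i\in X_i}(1-s_i(a_i\mid a_i))$. By strict obedience, $L_i(s_i)$ is at least a positive constant times $e(s_i)$. Thus $0\le L_i\le2$, and $L_i(s_i)=0$ only if $s_i=o_i$. For any $s_{-i}$ and $\nu\in\cM$, replacing $s_i$ by $o_i$ changes $u_i(s,\nu)$ by at most $2e(s_i)$. Hence there is $B>0$ such that, for all $i$,
\begin{equation}\label{B}
u_i(s,\nu)-u_i((o_i,s_{-i}),\nu)<B\,L_i(s_i)\quad\text{whenever }s_i\ne o_i\text{ and }\nu\in\cM .
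\end{equation}

Write $j\to i$ if $j\ne i$ and $u_i$ depends on $a_j$. There is $c>0$ such that, for all $i$,
\begin{equation}\label{gap}
s_i\ne o_i\ \text{ and }\ L_j(s_j)<c\text{ for all }j\to i\quad\Longrightarrow\quad w_i(s)<w_i(o_i,s_{-i}).
\end{equation}
To see this, replace by $o_j$ the response of every opponent $j$ on whom $u_i$ does not depend. If $c$ is small, $s_{-i}$ is then close to $o_{-i}$. The vertex $\nu_i$ gives a strictly lower value of $u_i(o,\cdot)$ than the finitely many other vertices of $\cM$, so it also minimizes $u_i((o_i,s_{-i}),\cdot)$. By strict obedience, $o_i$ remains the unique maximizer of $u_i((\cdot,s_{-i}),\nu_i)$. Therefore
$w_i(s)\le u_i(s,\nu_i)<u_i((o_i,s_{-i}),\nu_i)=w_i(o_i,s_{-i})$.

For each pair $j\to i$, fix $x^{ji}\in A_{-j}\times\Theta$ such that $a_j\mapsto u_i(a_j,x^{ji})$ is not constant. Let $\underline a^{ji}\in A_j$ be a minimizer of this function and $\overline a^{ji}\in A_j$ a maximizer. Choose $M>0$ such that
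\begin{equation}\label{M}
M\bigl[u_i(\overline a^{ji},x^{ji})-u_i(\underline a^{ji},x^{ji})\bigr]>2B\quad\text{for all }j\to i .
\end{equation}
The constants $B$, $c$, and $M$ do not depend on the integer $K$ introduced next.

\medskip\noindent\emph{Types.}
Player $i$ has
\begin{itemize}
\item an anchor $(a_i,0)$ for each $a_i\in A_i$;
\item a block type $(a_i,k)$ for each $a_i\in X_i$ and $k\in\{1,\dots,K\}$;
\item a flag $f^{ih}_k$ for each player $h$ with $i\to h$ and each $k\in\{1,\dots,K\}$.
\end{itemize}
Given $\sigma$, let $\sigma_i^k=\sigma_i(\cdot,k)$ be player $i$'s response in block $k$.

\medskip\noindent\emph{Priors.}
We use three kinds of signed measures on $T\times\Theta$.
\begin{itemize}
\item For a signed measure $\nu$ on recommendations and states, $\nu[k]$ puts mass $\nu(a,\theta)$ on the event that the state is $\theta$ and every player $j$ has type $(a_j,k)$. In particular, regarding $u_i$ as a signed measure defines $u_i[0]$.
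\item Let $\nu_i[i,k]$ put mass $\nu_i(a,\theta)$ on the event that the state is $\theta$, player $i$ has type $(a_i,k)$, and every $j\ne i$ has type $(a_j,0)$. Set $D_{ik}=\nu_i[i,k]-\nu_i[0]$.
\item Let $f$ be a flag of player $j$ and let $\beta\in\Delta(A_{-j}\times\Theta)$. Put mass $\beta(a_{-j},\theta)$ on the event that the state is $\theta$, player $j$ has type $f$, and every $h\ne j$ has type $(a_h,0)$. Subtract $\bar\beta[0]$, where $\bar\beta$ is the product of the uniform distribution on $A$ and the marginal of $\beta$ on $\Theta$. Call the result $\beta\langle f\rangle$. We identify $x^{ji}$ with the point mass at $x^{ji}$.
\end{itemize}
Each of $u_i[0]$, $D_{ik}$, and $\beta\langle f\rangle$ has zero marginal on $\Theta$ and is negative only where all players are anchors. The last two have norm at most $2$.

For $\tau,\gamma>0$, $1\le k\le K$, and $i\to h$, define
\begin{align*}
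S_{ik}&=\frac1K\Bigl(B\,D_{ik}+M\sum_{j:\,j\to i}x^{ji}\langle f^{ji}_k\rangle\Bigr),\\
\underline F_{ihk}&=\gamma^2\beta(\underline a^{ih})\langle f^{ih}_k\rangle,\\
\overline F_{ihk}&=\gamma^2\beta(\overline a^{ih})\langle f^{ih}_k\rangle+\gamma\Bigl(\frac c2\,u_i[0]+\sum_{1\le l<k}D_{il}\Bigr).
\end{align*}
The measure $S_{ik}$ is player $i$'s scenario $k$, and the other two measures govern her flags. With sums of sets understood as Minkowski sums, let
\begin{gather*}
\cG_i=\conv\{S_{i1},\dots,S_{iK}\}+\sum_{h:\,i\to h}\sum_{k=1}^K\conv\{\underline F_{ihk},\overline F_{ihk}\},\\
\cR_i=-\tau u_i[0]+\cG_i,\qquad \cR=\conv\bigcup_i\cR_i,\\
\cP=\alpha[0]+\frac1K\sum_{k=1}^K\{\nu[k]:\nu\in\cM\}+\cR .
\end{gather*}
Note that $\|S_{ik}\|\le2(B+nM)/K$. Choosing first $\tau$ small, then $K$ large, and then $\gamma$ small, we can ensure that
\begin{equation}\label{par}
\|R\|<\min\{\varepsilon,\ \zeta/2,\ \min_{a,\theta}\alpha(a,\theta)\},\qquad \|G\|<\tau\chi/2,\qquad \gamma<c/4
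\end{equation}
for all $R\in\cR$ and $G\in\bigcup_i\cG_i$. Every element of the polytope $\cP$ is then nonnegative and has marginal $\mu$.

Let $\sigma$ be any equilibrium, with supporting priors $P_1,\dots,P_n$.

\medskip\noindent\emph{Step 1: Anchors obey.}
Suppose that all anchors of rank below $r(a_i)$ obey. Under any prior in $\cP$, the type $(a_i,0)$ receives mass only from $\alpha[0]$ and from some $R\in\cR$. By \eqref{anc}, its unnormalized expected gain from choosing $a_i$ rather than any other action is at least $\zeta-2\|R\|>0$. The step follows by induction on the rank.

Extend $U_i(\sigma,\cdot)$ linearly to signed measures. By Step~1 and \eqref{norm}, for every player $j$ and flag $f$ of that player,
\begin{equation}\label{val}
\begin{aligned}
U_i(\sigma,\nu[k])&=u_i(\sigma^k,\nu),& U_i(\sigma,D_{ik})&=-L_i(\sigma_i^k),\\
U_i(\sigma,u_j[0])&=u_i\cdot u_j,& U_i(\sigma,\beta\langle f\rangle)&=E_\beta[u_i(\sigma_j(f),\cdot)].
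\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: Player $i$'s worst case uses only $\cR_i$.}
Write
\[
P_i=\alpha[0]+\frac1K\sum_k\nu^k[k]+R,\qquad \nu^k\in\cM,\ R\in\cR .
\]
A linear function is minimized on a Minkowski sum only if it is minimized on each summand. So $\nu^k$ minimizes $u_i(\sigma^k,\cdot)$ on $\cM$, and $R$ minimizes $U_i(\sigma,\cdot)$ on $\cR$. By \eqref{norm}, \eqref{par}, and \eqref{val}, $U_i(\sigma,\cdot)$ is strictly below $-\tau+\tau\chi/2$ on $\cR_i$ and strictly above this number on $\cR_j$ for $j\ne i$. Hence $R\in\cR_i$.

Fix a representation of $R$ as in the definition of $\cR_i$. It puts weight only on those $S_{ik}$ that minimize $U_i(\sigma,\cdot)$ among $S_{i1},\dots,S_{iK}$. Likewise, it puts weight only on the minimizers within each pair $\{\underline F_{ihk},\overline F_{ihk}\}$.

\medskip\noindent\emph{Step 3: Flags report earlier disobedience.}
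Fix $j\to i$ and $k$, and let $\Lambda=\sum_{1\le l<k}L_j(\sigma_j^l)$. We show that
\begin{equation}\label{flag}
\sigma_j(f^{ji}_k)=\underline a^{ji}\ \text{ if }\Lambda=0,\qquad
\sigma_j(f^{ji}_k)=\overline a^{ji}\ \text{ if }\Lambda\ge c .
\end{equation}
By \eqref{val} and \eqref{par},
\[
\bigl|U_j(\sigma,\overline F_{jik})-U_j(\sigma,\underline F_{jik})-\gamma(c/2-\Lambda)\bigr|\le2\gamma^2<\gamma c/2 .
\]
Thus $P_j$ uses only $\underline F_{jik}$ from this pair if $\Lambda=0$, and only $\overline F_{jik}$ if $\Lambda\ge c$. No other term of $P_j$ gives mass to the type $f^{ji}_k$, because the scenarios of player $j$ involve only flags of other players. Since anchors obey, the belief of this type about opponents' actions and the state under $P_j$ is $\beta(\underline a^{ji})$ in the first case and $\beta(\overline a^{ji})$ in the second. This proves \eqref{flag}.

\medskip\noindent\emph{Step 4: Block types obey.}
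Suppose not. Let $k\ge1$ be the smallest index with $\sigma^k\ne o$, and choose $i$ with $\sigma_i^k\ne o_i$. Under $P_i$, the block-$k$ types of player $i$ receive mass only from $\nu^k[k]/K$ and from $D_{ik}$. Let $b/K$ be the total coefficient of $D_{ik}$ in the representation of $R$, so that $b\ge0$. Replacing $\sigma_i^k$ by $o_i$ is not profitable under $P_i$. Hence
\begin{equation}\label{br}
u_i(\sigma^k,\nu^k)-u_i((o_i,\sigma^k_{-i}),\nu^k)\ge b\,L_i(\sigma_i^k)\ge0 .
\end{equation}
It follows that
\[
w_i(\sigma^k)=u_i(\sigma^k,\nu^k)\ge u_i((o_i,\sigma^k_{-i}),\nu^k)\ge w_i(o_i,\sigma^k_{-i}).
\]
By \eqref{gap}, some player $j^*\to i$ has $L_{j^*}(\sigma_{j^*}^k)\ge c$.

We now compare player $i$'s scenarios. Let $C=M\sum_{j\to i}u_i(\underline a^{ji},x^{ji})$. By \eqref{val},
\[
K\,U_i(\sigma,S_{im})-C=-B\,L_i(\sigma_i^m)+M\sum_{j:\,j\to i}\bigl[u_i(\sigma_j(f^{ji}_m),x^{ji})-u_i(\underline a^{ji},x^{ji})\bigr].
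\]
Every bracket is nonnegative by the choice of $\underline a^{ji}$. If $m\le k$, all brackets vanish by \eqref{flag}. The right-hand side is therefore zero for $m<k$ and negative for $m=k$. If $m>k$, the flag $f^{j^*i}_m$ chooses $\overline a^{j^*i}$ by \eqref{flag}, and the right-hand side is positive by \eqref{M} and $L_i\le2$.

So $S_{ik}$ is the unique minimizer and has weight one in $R$. This gives $b\ge B$, and then \eqref{br} contradicts \eqref{B}.

\medskip\noindent\emph{Step 5: Conclusion.}
By Steps 1, 3, and 4, $\sigma$ is the profile $\sigma^*$ in which anchors and block types obey and each flag $f^{ji}_k$ chooses $\underline a^{ji}$. Since an equilibrium exists, $\sigma^*$ is the unique equilibrium.

Under the prior $\alpha[0]+K^{-1}\sum_k\nu^k[k]+R$, the outcome of $\sigma^*$ is within $\|R\|<\varepsilon$ of $\alpha+K^{-1}\sum_k\nu^k$. The averages $K^{-1}\sum_k\nu^k$ range over exactly $\cM$. Also, two priors differ by at most $\diam\cM$ in their block terms and by at most $2\varepsilon$ in their last terms. This proves (a).

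For (b), note that Step~2 and the comparison in Step~3 use only the obedience of anchors and the minimality of the prior. Hence every minimizer of $U_i(\sigma^*,\cdot)$ has $\nu^k=\nu_i$ for all $k$, has $R\in\cR_i$, and uses $\underline F_{ihk}$ for all $h$ and $k$. Under such a prior, anchors strictly prefer to obey by Step~1. The flag $f^{ih}_k$ has belief $\beta(\underline a^{ih})$. The block type $(a_i,k)$ has belief $\nu_i(\cdot\mid a_i)$ about opponents' actions and the state. So every type of player $i$ has positive probability and strictly prefers its action in $\sigma_i^*$.
\end{proof}

The last lemma shows that uniqueness survives small changes.

\begin{lemma}\label{pert}
Let $\cP$ and $\sigma^*$ be as in Lemma~\ref{core}. There is $\eta>0$ with the following property. Suppose that $\sigma$ is a profile and that, for each $i$, there is $Q_i\in\Delta(T\times\Theta)$ within $\eta$ of $\cP$ such that $U_i(\sigma,Q_i)\le W_i(\sigma)+\eta$ and $\sigma_i$ is a best response to $\sigma_{-i}$ under $Q_i$. Then $\sigma=\sigma^*$, and each $\sigma_i^*$ is the unique best response under $Q_i$.
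\end{lemma}

\begin{proof}
Otherwise, take a convergent sequence of counterexamples with $\eta\to0$. In the limit, each $Q_i$ belongs to $\cP$ and is a supporting prior of the limit profile. That profile is therefore $\sigma^*$. By Lemma~\ref{core} (b), in the limit every type has a strictly positive unnormalized gain from its action in $\sigma^*$ over every other action. These finitely many strict inequalities hold far enough along the sequence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that (i) holds, and let $\nu_i$ be the outcome of $\sigma$ under a supporting prior $P_i$. It minimizes $u_i\cdot\nu$ on $\cN$. It is $i$-obedient, because playing $a_i'$ whenever $\sigma_i$ selects $a_i$ is not profitable under $P_i$. So (ii) holds. Conversely, under (ii), obedience is an equilibrium of $(T,\cP)=(A,\cN)$ by Lemma~\ref{saddle}, which gives (i).

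Suppose that (iii) holds. By the previous paragraph, $\cN$ is a Hausdorff limit of obedient sets. A limit point of their $i$-obedient minimizers is $i$-obedient and minimizes $u_i\cdot\nu$ on $\cN$. So (ii) holds.

It remains to show that (ii) implies (iii) with the additional properties. Let $\hat\nu_i$ be an $i$-obedient minimizer on $\cN$. Choose a polytope $\cN_0\subset\cN$ that contains $\hat\nu_1,\dots,\hat\nu_n$ and is as close to $\cN$ as desired.

Take an anchor measure $\alpha$ whose marginal $\alpha_\Theta$ satisfies $2\alpha_\Theta\le\mu$. Let $\pi$ be a measure with marginal $\mu-2\alpha_\Theta$ that, conditional on each $\theta$, is the action distribution of a Nash equilibrium of $u(\cdot,\theta)$. Put $\omega=\alpha+\pi$. This measure is strictly positive and, by \eqref{anc}, satisfies all the inequalities \eqref{obed} strictly. For $\delta\in(0,1)$ and $\delta'>0$, set
\[
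\nu_i=(1-\delta)\hat\nu_i+\delta\omega-\delta'u_i,\qquad
\cM=\conv\Bigl(\{\nu_1,\dots,\nu_n\}\cup\bigl((1-\delta)\cN_0+\delta\omega\bigr)\Bigr).
\]
Let $\delta'$ be small relative to $\delta$. Then $\nu_i$ is nonnegative and strictly $i$-obedient, and $\delta\alpha+\nu$ is an outcome for every $\nu\in\cM$. With $z_i=u_i\cdot((1-\delta)\hat\nu_i+\delta\omega)$, we have
\[
u_i\cdot\nu_i=z_i-\delta',\qquad u_i\cdot\nu_j\ge z_i-\delta'(1-\chi)\ \text{ for }j\ne i,
\]
and $u_i\cdot\nu\ge z_i$ on $(1-\delta)\cN_0+\delta\omega$. Hence $\nu_i$ is the unique minimizer on $\cM$.

Lemma~\ref{core} now applies with $X=A$ and the anchor measure $\delta\alpha$. The set $\delta\alpha+\cM$ is within $2\delta+\delta'\max_i\|u_i\|$ of $\cN_0$. We thus obtain $\cP$ and $\sigma^*$ for which the distance from $\cO(\sigma^*,\cP)$ to $\cN$, and any excess of $\diam\cP$ over $\diam\cN$, are as small as desired.

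Finally, let $\bar P$ be the product of the uniform distribution on $T$ and $\mu$. Put $\cP'=(1-\rho)\cP+\rho\bar P$, where $\rho\in(0,1)$ is small and at most $\eta/4$. The priors in $\cP'$ have full support, and $\cP'$ is within $2\rho$ of $\cP$. Since $|u_i|\le1$, every equilibrium of $(T,\cP')$, together with its supporting priors, satisfies the hypothesis of Lemma~\ref{pert}. So $\sigma^*$ is the unique equilibrium. It is strict, because any deviation strictly lowers the deviator's payoff under her supporting prior. For small $\rho$, $(T,\cP')$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{bce} and \ref{lp}]
A singleton is obedient exactly when its element is a Bayes correlated equilibrium, which gives Corollary~\ref{bce}. For Corollary~\ref{lp}, take any equilibrium. Its outcomes under the supporting priors are feasible in the program, with $z$ equal to the designer's payoff under her worst prior. So the program bounds her payoff in every equilibrium. Conversely, if $(z,\nu_1,\dots,\nu_n)$ is feasible, then $\conv\{\nu_1,\dots,\nu_n\}$ is obedient and $v\cdot\nu\ge z$ on it. By Proposition~\ref{main}, her value is at least $z$.
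\end{proof}

\section{Proof of Proposition \ref{robust}}

Let $\Theta=\{\theta^*\}\cup\{\theta^b:b\in A\}$. Set $u(\cdot,\theta^*)=g$, and let $u_i(a,\theta^b)$ be $1$ if $a_i=b_i$ and $0$ otherwise. Then A1 and A2 hold. So does A3, because at $\theta^b$ each payoff depends nontrivially on the player's own action and on no other.

For (i), take a full-support $\mu$ with $\mu(\theta^*)$ close to one. Playing $\xi$ at $\theta^*$ and $b$ at $\theta^b$ is a Bayes correlated equilibrium. Apply Corollary~\ref{bce}.

For (ii), take an anchor measure $\alpha$ with $\|\alpha\|$ small, and put
\[
\nu=(1-\|\alpha\|)\,\xi\otimes1_{\theta^*}.
\]
Let $\mu$ be the marginal of $\alpha+\nu$, and let $X_i$ be the set of actions that $\xi$ recommends to $i$. Apply Lemma~\ref{core} with $\cM=\{\nu\}$. In its construction, block types receive mass only from $\nu[k]$ and $\nu[i,k]$, so they occur only at $\theta^*$. Under every prior, all players have block types with probability $1-\|\alpha\|$.

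For (iii), part (i) shows that a robust distribution equals every correlated equilibrium, and a correlated equilibrium exists. Conversely, let $\xi$ be the unique correlated equilibrium. Take any equilibrium of an $\varepsilon$-perturbation, and let $\xi'$ be its action distribution under any prior. The outcome under player $i$'s supporting prior satisfies \eqref{obed}. Replacing $u_i$ by $g_i$ changes the left-hand side by at most $4\varepsilon$, and then changing the prior changes it by at most $2\varepsilon$. So $\xi'$ satisfies the correlated equilibrium inequalities of $g$ up to $6\varepsilon$. By compactness, all such $\xi'$ are within $\delta$ of $\xi$ when $\varepsilon$ is small. \qed

\section{Proof of Proposition \ref{debt}}

Fix a single prior. Start from withdrawal by all types, and in each round switch every type that strictly prefers to roll over. By strategic complementarity, this process ends at an equilibrium. Every type that switches has a positive expected gain from rolling over when only types from earlier rounds do so. Weight these gains by the probabilities of the types and add them. The sum is nonnegative.

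Now evaluate the same sum at a realization $(t,\theta)$ in which $m$ creditors roll over in the equilibrium. At most $\max\{m-\theta+1,0\}$ of them have $\theta-1$ or more opponents from earlier rounds. So the realized sum is nonpositive if $m<\theta$, and is at most
\[
m-\theta+1-m\lambda\le n(1-\lambda)+1-\theta
\]
if $m\ge\theta$. Taking expectations gives \eqref{so}.

Rolling over is strictly dominant at $\theta=1$ and withdrawing is strictly dominant at $\theta=n+1$, so A1 and A2 hold. At $\theta=1$, each payoff depends nontrivially on the creditor's own action and on no other, so A3 holds. The outcome in which all roll over if $\theta\le n$ and all withdraw otherwise is a Bayes correlated equilibrium. Apply Corollary~\ref{bce}. \qed

\section{Proof of Proposition \ref{interim}}

Payoffs are not normalized in this proof. In $u$ with a set of priors, and in $\hat u$ with a single prior, a type's evaluation of action~1 is nondecreasing in the opponents' strategies, and its evaluation of action~0 is nonincreasing. Start from action~0 and repeatedly switch the types that strictly prefer action~1. This process ends at the smallest equilibrium, which is the worst one for the designer.

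\medskip\noindent\emph{Upper bound.}
Fix $(T,\cP)$ and $P\in\cP$. Suppose that $t_i$ strictly prefers action~1 against some profile. Among its posteriors on $A_{-i}\times\Theta$, let $\beta$ minimize the payoff to action~0. Under every posterior, action~1 then pays more than $E_\beta[u_i(0,\cdot)]$. Applying this to $\beta$ itself gives $E_\beta[u_i(0,\cdot)]\ge\underline u_i$. Applying it to the posterior from $P$ then shows that $t_i$ strictly prefers action~1 in $(\hat u,P)$.

By induction on the rounds, the smallest interim equilibrium lies below the smallest equilibrium of $(\hat u,P)$. So the interim value is at most the single-prior value of $\hat u$.

\medskip\noindent\emph{Lower bound.}
Fix a single prior $P$ on a finite type space in which every type has positive probability. There is $\eta>0$ such that every type of every player $i$ that switches in $(\hat u,P)$ expects more than $\underline u_i+\eta$ from action~1 when it switches. By the definition of $\underline u_i$, there are a belief $\beta_i$ and a number $y_i$ with
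\[
E_{\beta_i}[u_i(0,\cdot)]<y_i<\min\{\underline u_i+\eta,\ E_{\beta_i}[u_i(1,\cdot)]\}.
\]
By monotonicity, we may assume that all opponents choose action~1 under $\beta_i$, and regard $\beta_i$ as a distribution on $\Theta$.

Fix $\delta\in(0,1)$ and define a prior $P^0$ as follows. With probability $\delta$, the state is announced to everyone. Otherwise, types and the state are drawn from $P$, and an independent uniform label $k\in\{1,\dots,K\}$ is announced.

For $k\ge1$, obtain $P^k$ from $P^0$ by the following transfers. For each $i$, $t_i$, and $\theta$, remove mass $(B/K)\beta_i(\theta)$ from the announcement of $\theta$. Put it on the event that the state is $\theta$, player $i$ has type $(t_i,k)$, and all her opponents hear the announcement $\theta^0$. Let $\cP=\conv\{P^0,\dots,P^K\}$. Given $\delta$ and $B$, for large $K$ these are priors with marginal $\mu$ that give every type positive probability, and action~1 is strictly dominant for the types who hear $\theta^0$.

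Once those types have switched, every posterior of $(t_i,k)$ is a mixture of its posterior under $P^0$ and $\beta_i$. Under $P^k$, the weight on $\beta_i$ is at least $B/(B+1)$. So, for large $B$ independent of $K$, this type evaluates action~0 at less than $y_i$. Suppose that $t_i$ switches in $(\hat u,P)$ and that the copies of all types that switch earlier have switched. Then action~1 pays more than $y_i$ under both components of the mixture, and $(t_i,k)$ switches too.

By induction, for each label the smallest interim equilibrium lies above the smallest equilibrium of $(\hat u,P)$. If the latter gives the designer $V$, the former gives her at least $(1-\delta)V-\delta\max|v|$ under every prior. Let $\delta\to0$. \qed

\section{Proof of Proposition \ref{stable}}

Use the normalization \eqref{norm} and the structure $(T,\cP')$ from the proof of Proposition~\ref{main}. Recall that $\cP'$ is within $\eta/2$ of the set $\cP$ in Lemma~\ref{pert}. In both cases an equilibrium exists by concavity, so it suffices to verify the hypothesis of that lemma for an arbitrary equilibrium $\sigma$.

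In case (i), let each player's set be within $\eta/2$ of $\cP'$. Her supporting prior then serves as $Q_i$.

In case (ii), the normalization replaces $\kappa$ by a fixed positive multiple $\kappa_i$ of it. By the first-order condition, $\sigma_i$ is a best response under $Q_i=\sum_lp_lP^l\in\cP'$, where the probabilities $p_l$ are proportional to $\exp(-\kappa_iU_i(\sigma,P^l))$. Moreover,
\[
U_i(\sigma,Q_i)=-\frac1{\kappa_i}\log\sum_le^{-\kappa_iU_i(\sigma,P^l)}-\frac1{\kappa_i}\sum_lp_l\log p_l\le\min_lU_i(\sigma,P^l)+\frac{\log J}{\kappa_i}.
\]
The right-hand side is at most $\min_{P\in\cP}U_i(\sigma,P)+\eta$ when $\kappa$ is large. \qed

\end{appendices}

\end{document}
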